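# Translating Unlabeled Convex Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two configurations, each consisting of $n$ non-overlapping unlabeled translates of a convex polygon $K$. A move translates one object along a straight line without collision. How many moves are needed, in the worst case, to turn one configuration into the other? Even for axis-parallel unit squares, the answer was only known to lie between $\lfloor 3n/2\rfloor$ and $2n-1$.

We show that the answer is $\frac32 n+o(n)$ for every convex polygon $K$. Polygons thus behave differently from disks, which can require $\lfloor 5n/3\rfloor-1$ moves. We also identify the only obstruction to moving almost every object just once: if every line parallel to an edge of $K$ meets $o(n)$ objects, then $n+o(n)$ moves suffice.

## 1 Introduction

In a geometric reconfiguration problem, objects must be brought from start positions to target positions by a few simple moves. Such problems arise in robot motion planning and in object rearrangement. A basic question is how often an object can go straight to a target, and how often it has to be parked first.

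We study the *translation model* of Abellanas et al. [1]. Fix a convex body $K$ in the plane. A *configuration* is a finite set of translates of $K$, called *objects*, with pairwise disjoint interiors. A *move* translates one object along a segment, keeping its interior disjoint from the other objects throughout. Objects are unlabeled, so any object may end at any target. Let $t_K(n)$ be the least number of moves that suffices to turn any configuration $S$ of $n$ objects into any other such configuration $T$.

One can sweep all objects far away and bring them back, at two moves per object. For disks, Abellanas et al. [1] proved $\lfloor 8n/5\rfloor\le t_K(n)\le 2n-1$. Dumitrescu and Jiang [7] raised the lower bound to $\lfloor 5n/3\rfloor-1$. For axis-parallel unit squares, the best bounds we know of are
$$\lfloor 3n/2\rfloor\le t_K(n)\le 2n-1,$$
see [7] and the survey [6]. We are not aware of an earlier upper bound with leading coefficient below $2$ for any of these shapes.

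**Our contributions.** We close the gap for squares up to lower-order terms, and do the same for every convex polygon.

**Theorem 1.** *For every convex polygon $K$, we have $t_K(n)\le \frac32 n+o(n)$.*

The matching lower bound is a simple extension of the one for squares.

**Theorem 2.** *For every convex polygon $K$ and every $n$, we have $t_K(n)\ge\lfloor 3n/2\rfloor$.*

In the instances for Theorem 2, all objects crowd along a line parallel to an edge of $K$. Without such crowding, almost no parking is needed.

**Theorem 3.** *For every convex polygon $K$ and every $\varepsilon>0$, there is a $\mu>0$ with the following property. If $n$ is large and every line parallel to an edge of $K$ meets at most $\mu n$ objects of $S$ and at most $\mu n$ objects of $T$, then $(1+\varepsilon)n$ moves suffice to turn $S$ into $T$.*

**Organization of the paper.** Section 2 outlines the argument. Section 3 states our main tool, Theorem 7, derives Theorem 1 from it, and proves Theorem 2. We prove Theorem 7 in Section 4 and Theorem 3 in Section 5. Section 6 lists open problems.

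### 1.1 Related Work

**Other kinds of moves.** In the sliding model, a move follows an arbitrary curve. For unlabeled congruent disks, Bereg, Dumitrescu and Pach [4] showed that $\frac32n+O(\sqrt{n\log n})$ slides suffice and that $\frac{16}{15}n-O(\sqrt n)$ can be necessary. Their upper bound uses a halving line. That argument does not carry over to translations, where the place at which an object is parked restricts the direction from which it can return.

Van der Horst et al. [11] study the complexity of sliding squares with a bounded number of moves each. Halperin et al. [9] study the space needed by translations. See [2, 6] for further background.

**Techniques.** Removal orders for translating convex objects go back at least to Guibas and Yao [8]. Directions in which every line meets few objects were studied by Alon, Katchalski and Pulleyblank [3], and such cuts are used in [4]. We place our cutting lines by the shifting technique of Hochbaum and Maass [10].

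For flips of non-crossing spanning trees, Bjerkevik et al. [5] split the candidates for direct flips into classes that each admit a consistent order, and use a largest class. We also work with two such classes. In our setting the choice between them must additionally keep two parking areas in balance.

## 2 Outline of Our Approach

Call an object *direct* if it moves once, and *indirect* if it is parked on the way. We want about half of the objects to be direct.

Suppose that the objects are squares and that $S$ lies far to the left of $T$. A horizontal halving line gives two classes of possible direct moves: rising moves from the lower part of $S$ to the upper part of $T$, and falling moves between the other two parts. Either class can be executed in a suitable sweep order.

The difficulty lies with the remaining objects. During a rising sweep, they leave $S$ upwards and are parked *above*, while the remaining targets must be filled from *below*. Carrying them across would cost a third move.

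We therefore cut the instance into many small blocks, and use rising sweeps for some and falling sweeps for the others. Each kind of sweep then consumes the objects that the other kind parks. If the rising class makes up a fraction $p$ of a block, we choose the rising sweep with probability $p$. The expected flow between the two parking areas is zero, and the expected fraction of indirect objects is
$$2p(1-p)\le\tfrac12 .$$

To reduce the general problem to this situation, we dig narrow streets through both configurations with few moves. We then split the instance into parts in which all objects travel in roughly the same direction.

## 3 Sectors, Streets, and the Number of Moves

Throughout, $K$ is a fixed convex polygon with non-empty interior. Constants in $O(\cdot)$ depend only on $K$.

We identify the object $K+p$ with the point $p$. Distances refer to the norm $\|\cdot\|$ whose unit ball is the polygon $N=K-K$. A configuration is then a set of points with pairwise distances at least $1$. A move is legal if its segment has distance at least $1$ from all other objects. Moves are reversible, and they stay legal when other objects are deleted.

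**Sectors.** Let $d_0,\dots,d_{2k-1}$ be the unit direction vectors of the edges of $N$ in counterclockwise order, with indices modulo $2k$. Here $k\ge2$ and $d_{i+k}=-d_i$. Up to sign, these are the edge directions of $K$.

The *sector* $C_i$ is the closed cone spanned by $d_i$ and $d_{i+1}$. Let $v_i$ be the vertex of $N$ between the corresponding two edges, and put $\varphi_i(z)=\det(v_i,z)$. Then $\varphi_i$ is positive on $C_i\setminus\{0\}$.

**Lemma 4.** *Let $X$ be a configuration. If $p\in X$ moves in a direction of $C_i$ and collides with $q\in X$, then $\varphi_i(q)>\varphi_i(p)$. Consequently:*

1. *an object maximizing $\varphi_i$ on $X$ can leave in any direction of $C_i$ without hitting the rest of $X$;*
2. *a position minimizing $\varphi_i$ on $X$ can be entered in any direction of $C_i$ without hitting the rest of $X$.*

*Proof.* Let $d\in C_i$ be the direction of the move, and write $q-p=av_i+bd$. A collision means that $av_i+(b-\tau)d$ lies in the interior of $N$ for some $\tau\ge0$. The lines $\pm v_i+\mathbb Rd$ support $N$, so $|a|<1$. Hence $av_i$ also lies in the interior of $N$.

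If $b\le0$, then $q-p$ lies on the segment between these two interior points, contradicting $\|q-p\|\ge1$. Thus $\varphi_i(q-p)=b\,\varphi_i(d)>0$.

Statement 1 follows. Statement 2 follows by reversing the move, since $C_{i+k}=-C_i$ and $\varphi_{i+k}=-\varphi_i$. ∎

**Digging.** Enclose $S\cup T$ in a box $Q$ with a margin larger than all constants used below. Far outside $Q$ we keep a *depot*, a row of well-spaced slots. An object on the boundary of $Q$ can reach any free slot in $O(1)$ moves by going around $Q$. It can also change slots in $O(1)$ moves. To *remove* an object means to bring it to the depot.

**Lemma 5.** *There is a convex polygon $\Pi\supseteq 3N$, depending only on $K$, with the following property. Let $\gamma\subset Q$ be a path of at most two segments that starts on the boundary of $Q$. Given any subset of $S$ or of $T$, its objects in $\gamma+\Pi$ can be removed with $O(1)$ moves each.*

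*Proof.* For a large constant $\rho$, let $\Pi=\sum_{i=0}^{k-1}[-\rho v_i,\rho v_i]$. In counterclockwise order, its sides have directions $v_0,\dots,v_{2k-1}$. The function $\varphi_i$ is constant on side $i$ and increases towards the interior.

Choose $\lambda>0$ so that, for every $i$, both $\varphi_{i-1}$ and $\varphi_i$ are positive on $\lambda d_i+N$. Each boundary point of $\Pi$ lies on at most two side lines, and these are consecutive. By compactness and scaling, we may therefore take $\rho$ so large that $\Pi\supseteq3N$ and the following holds. For every $p\in\partial\Pi$ there is an $i$ such that the ball of radius $\lambda+1$ around $p$ meets no side line other than those of sides $i-1$ and $i$.

Slide the center of $\Pi$ along $\gamma$, keeping the interior of $\Pi$ empty. Whenever an object $p$ lies on the boundary, take $i$ as above and move $p$ to $p+\lambda d_i$. Since $d_i\in C_{i-1}\cap C_i$, Lemma 4 shows that a blocking object would have larger values of both $\varphi_{i-1}$ and $\varphi_i$ than $p$. It would also be within distance $\lambda+1$ of $p$, and hence in the interior of $\Pi$. So the move is legal.

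The unit ball around the new position lies in $\Pi$. By convexity, the object can move to the center of $\Pi$. It then follows the cleared part of $\gamma$ back to the boundary of $Q$. ∎

**Streets.** Fix $M\ge10$. For each of $d_0,\dots,d_{k-1}$, take a family of parallel *street lines* in that direction, with consecutive lines at distance $M$. A configuration is *clean* if all its points have distance at least $3$ from all street lines.

**Lemma 6.** *The street lines can be placed so that $O(n/M)$ moves reduce $S$ and $T$, by removals, to clean subsets of equal size. Afterwards, each further object of our choice can be removed with $O(M)$ moves.*

*Proof.* Shift each family uniformly at random. The expected number of objects lying in $\ell+\Pi$ for some street line $\ell$ is $O(n/M)$. Fix shifts attaining this bound, and remove these objects by Lemma 5. Equalize the two sizes by repeatedly removing an object that maximizes $\varphi_0$, at $O(1)$ moves each.

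To remove a further object $p$, apply Lemma 5 to a path that follows a street line and then reaches $p$ by a segment of length at most $M$. Stop once $p$ is removed. The first segment has already been cleared, so only $O(M)$ objects have been removed. Undo the removals of all of them except $p$, in reverse order. ∎

**Tasks.** A *task* of size $m$ is a pair $(A,B)$ of clean configurations of $m$ objects each. A *solution* is a sequence of moves turning $A$ into $B$.

For an index $i$, we use linear coordinates $(x,y)$ in which $d_i=(1,0)$ and $d_{i+1}$ points vertically upwards. We scale $y$ so that the distance between two horizontal lines is the difference of their $y$-values. Write $C^+=C_i$ and $C^-=C_{i-1}$. Then $C^+$ is the first quadrant. The cone $C^-$ lies in the fourth quadrant and has the positive $x$-axis as one of its sides. A move is *rising* if its direction is in $C^+$, and *falling* if its direction is in $C^-$.

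The horizontal street lines divide the plane into *rows*, and the vertical ones divide the rows into *cells*. Over all $i$, let $\Delta$ bound the diameter of a cell, and let the integer $c$ bound the number of objects that fit in a cell. Both depend only on $K$ and $M$.

A task is *$D$-aligned* if there is an $i$ such that
$$b-a\in C^+\cup C^-\quad\text{and}\quad x(b)-x(a)\ge D\qquad\text{for all }a\in A,\ b\in B .$$

A task of size $m$ is *$\delta$-good* if we can delete equally many objects from $A$ and $B$, at most $\delta m$ from each, so that the rest has a solution that

- uses at most $(\frac32+\delta)m$ moves, and
- stays within distance $\Delta$ of $\operatorname{conv}(A\cup B)$.

**Theorem 7.** *For all $M$ and $\delta>0$ there is a $D$ such that every sufficiently large $D$-aligned task is $\delta$-good.*

### 3.1 Upper Bound via Theorem 7

We split a task into aligned ones. Let $f$ be a non-zero linear function with $|f(z)|\le\|z\|$ for all $z$. We call $f$ *$(D,\eta)$-spread* for a task $(A,B)$ of size $m$ if every interval of length $D$ contains the $f$-values of at most $\eta m$ points of $A$ and at most $\eta m$ points of $B$.

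**Lemma 8.** *For every $\delta\in(0,1)$ there is an $\eta>0$ such that the following holds for all $D>0$ and all large $m$. Suppose that $f$ is $(D,\eta)$-spread for a task of size $m$. After deleting at most $\delta m$ objects from each side, the task can be partitioned into tasks $(A_j,B_j)$ of size at least $\eta m$ such that:*

1. *for each $j$, the values $f(b-a)$ with $a\in A_j$ and $b\in B_j$ are all at least $D$ or all at most $-D$;*
2. *if the tasks are solved in a suitable order, then during task $j$ all other objects have distance at least $D$ from $\operatorname{conv}(A_j\cup B_j)$.*

*Proof.* Put $R=\lceil5/\delta\rceil$ and $\eta=R^{-3}$. Sort $A$ by $f$, cut it into $R^2$ consecutive runs of $\lfloor m/R^2\rfloor$ points, and delete the remainder. Also delete the first $\lfloor\eta m\rfloor$ points of each run. As $f$ is spread, consecutive runs now differ by more than $D$ in their $f$-values.

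Enlarge the $f$-range of each run by $D/2$ at both ends. This gives disjoint intervals $I_1<\dots<I_{R^2}$. In the same way, $B$ gives $J_1<\dots<J_{R^2}$.

Fewer than $2R^2$ pairs $I_i,J_j$ intersect. Hence, for some $r\in\{0,\dots,R-1\}$, at most $2R$ pairs $I_{j+r},J_j$ intersect. Each disjoint pair $I_{j+r},J_j$ defines a task, and we delete all other runs. For large $m$, each task has size at least $\eta m$, and each side has lost at most $R^2+m/R+3m/R\le\delta m$ objects. Statement 1 holds by construction.

Call task $j$ *forward* if $I_{j+r}<J_j$, and *backward* otherwise. Solve the forward tasks by decreasing $j$, and then the backward tasks by increasing $j$.

Consider a forward task $j$. A forward task $j'>j$ is finished, so it lies above $J_j$. A forward task $j'<j$ has not started, so it lies below $I_{j+r}$. Both intervals of a backward task $j'$ lie above $J_j$ if $j'>j$, and below $I_{j+r}$ if $j'<j$. This proves statement 2 for forward tasks. Backward tasks are symmetric. ∎

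**Lemma 9.** *Fix $D$, $\eta$ and a sector $C_i$. Every sufficiently large task has a $(D,\eta)$-spread function whose kernel passes through the interior of $C_i$.*

*Proof.* Fix $\lceil3/\eta\rceil$ functions with distinct kernels of this kind. If none is spread, each gives a strip of bounded width containing more than $\eta m$ of the $2m$ objects. Two such strips intersect in a parallelogram of bounded size, which contains a bounded number of objects. So the strips together contain at least $3m$ objects, up to a constant. This is impossible for large $m$. ∎

*Proof of Theorem 1.* Let $0<\varepsilon\le1/10$, and put $M=1/\varepsilon$ and $\delta=\varepsilon^2$. Take $D\ge\Delta+1$ as in Theorem 7, and let $n$ be large. Lemma 6 produces a task, at a cost of $O(\varepsilon n)$ moves.

We perform $k$ rounds, numbered $0,\dots,k-1$. In round $i$, we split every current task by Lemma 8, using the function that Lemma 9 provides for $C_i$. All tasks retain size linear in $n$.

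Consider a final task $(A,B)$ and the $k$ kernels used to obtain it. These lines divide the plane into $2k$ cones, each contained in the union of two consecutive sectors. By Lemma 8(1), all vectors $b-a$ lie in the same cone, say one within $C_{i-1}\cup C_i$, at distance at least $D$ from its boundary. Hence $b-a-Dd_i$ also lies in this cone, which gives $x(b-a)\ge D$. So the task is $D$-aligned, and by Theorem 7 it is $\delta$-good.

Altogether, the splits and Theorem 7 delete at most $(k+1)\delta n$ objects from each side. We now carry out the following steps.

1. Remove all deleted objects of $S$, using Lemma 6.
2. Solve the final tasks in the nested order given by Lemma 8(2). They do not interfere with each other, since $D\ge\Delta+1$.
3. Rearrange the depot, and reverse the removal of the deleted objects of $T$.

The number of moves is at most
$$\left(\tfrac32+\delta\right)n+O(n/M)+O(M\delta n)=\left(\tfrac32+O(\varepsilon)\right)n. \qquad ∎$$

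### 3.2 Lower Bound

*Proof of Theorem 2.* Use the coordinates belonging to $d_0$, and let $w$ be the midpoint of the top edge of $N$. Place $S$ on the $x$-axis. Let $T$ consist of $\lfloor n/2\rfloor$ touching pairs $q\pm w/2$, with the points $q$ far apart on the $x$-axis. If $n$ is odd, add one distant target off the axis. Every object must move at least once.

In each pair, consider the object that reaches its final position later. By symmetry, suppose it ends at $q+w/2$. If it moves only once, its direction $d$ satisfies $y(d)>0$. Shortly before it arrives, its position relative to its partner is $w-\tau d$ for a small $\tau>0$. This point is interior to $N$, so the move is illegal. Thus each pair forces an additional move. ∎

## 4 Proof of Theorem 7

We fix the coordinates in which the task is aligned. A move that stays on one side of a street line cannot hit a clean object on the other side. Together with Lemma 4, this gives the following rule.

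**Lemma 10.** *Let $X$ be a clean configuration within one row, and prescribe a sequence of $|X|$ sectors from $\{C^+,C^-\}$.*

1. *$X$ can be emptied cell by cell from right to left, so that the $j$-th object may leave in any direction of the $j$-th sector without hitting the remaining objects of $X$.*
2. *$X$ can be filled cell by cell from right to left, so that the $j$-th object may arrive in any direction of the $j$-th sector without hitting the objects already placed.*

*Proof.* For statement 1, apply Lemma 4(1) to the rightmost non-empty cell. The move does not decrease $x$, so it avoids the cells to the left. For statement 2, determine the order backwards, applying Lemma 4(2) to the leftmost non-empty cell. ∎

### 4.1 A Single Row

**Proposition 11.** *For all $M$ and $\delta\in(0,1)$ there are $D$ and $m_0$ such that every $D$-aligned task $(A,B)$ of size $m\ge m_0$ within a single row is $\delta$-good. The solution stays in this row and within the $x$-range of $A\cup B$.*

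*Proof.* Put
$$L=\lceil2c/\delta\rceil,\qquad h=\lceil3/\delta\rceil,\qquad H=h^2+2h+2 .$$

**Blocks.** Scan the cells from right to left, and close a *block* of $A$ as soon as it contains at least $L$ objects. It then contains fewer than $L+c$, and we delete all but $L$ of them. Do the same for $B$.

Let $g$ be the largest multiple of $H$ with $g\le m/(L+c)$. Keep the first $g$ blocks on each side and delete everything else. Each side loses at most $cm/L+HL$ objects, which is at most $\delta m$ once $m\ge2HL/\delta$.

We work from right to left, in *batches* of $H$ blocks from each side. It suffices to handle one batch with at most $(\frac32+\delta)HL$ moves.

**Lanes.** The *upper lane* and the *lower lane* are the horizontal lines in the row at distance $2$ from its upper and lower boundary, respectively. They have distance at least $1$ from every clean position. On each lane we mark $HL$ parking spots at unit spacing, midway between $A$ and $B$.

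All height differences in the row are at most $M$. We can therefore choose $D$ so large that:

- vertical street lines separate the spots from $A$ and from $B$;
- moves from $A$ to an upper spot, and from a lower spot to $B$, are rising;
- moves from $A$ to a lower spot, and from an upper spot to $B$, are falling.

Each lane is a queue. Within a batch, its spots are used from right to left, and the rightmost parked object leaves first. The functions $\varphi$ of both sectors increase along a lane. So, by Lemma 4, an object entering or leaving a lane hits nothing parked in that lane. Every other move keeps distance at least $1$ from that lane. Thus parked objects never obstruct a move.

**Two ways to transfer a block.** Let $A'$ be the next block to be emptied and $B'$ the next block to be filled. Assume that each lane holds at least $L$ objects.

Sort the $2L$ points of $A'\cup B'$ by $y$, breaking ties arbitrarily. Call the first $L$ points *low* and the others *high*. If $A'$ has $u$ low points, then $B'$ has $u$ high points.

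In a *rising transfer*, we order $A'$ and $B'$ by Lemma 10, with every sector equal to $C^+$. We repeatedly perform the first applicable step below.

1. If the next object of $A'$ is high, park it in the upper lane.
2. If the next position of $B'$ is low, fill it from the lower lane.
3. Move the next object of $A'$, which is low, directly to the next position of $B'$, which is high.

There are equally many low objects and high targets, so the process finishes both blocks. All its moves are rising, and hence legal. It parks $L-u$ objects in the upper lane and takes $L-u$ from the lower lane.

A *falling transfer* is defined symmetrically. It moves the high objects of $A'$ directly to the low positions of $B'$. It parks $u$ objects in the lower lane and takes $u$ from the upper lane.

**Choosing the transfers.** At the start of a batch, we use Lemma 10 to park $h+1$ blocks in each lane. We then transfer the remaining $h^2$ blocks of $A$ to the first $h^2$ blocks of $B$, in order. Let $u_j$ be the value of $u$ for the $j$-th of these pairs.

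Independently for each $j$, choose a rising transfer with probability $u_j/L$, and a falling transfer otherwise. Let $X_j$ be the resulting change in the number of objects in the upper lane. The lower lane changes by $-X_j$, and the transfer parks $|X_j|$ objects. We have
$$\mathbb E X_j=0,\qquad \mathbb E|X_j|=\frac{2u_j(L-u_j)}{L}\le\frac L2,\qquad \mathbb EX_j^2=u_j(L-u_j)\le\frac{L^2}{4}.$$

By the inequalities of Kolmogorov and Chebyshev, respectively, each of the events
$$\max_{t\le h^2}\Bigl|\sum_{j\le t}X_j\Bigr|\ge hL\qquad\text{and}\qquad\sum_{j\le h^2}|X_j|\ge\frac{h^2L}{2}+hL$$
has probability at most $1/4$. Fix a choice for which neither occurs. Then each lane holds at least $L$ objects before every transfer, as we assumed.

Finally, we fill the last $2h+2$ blocks of the batch from the lanes. Lemma 10(2) permits any sequence of rising and falling arrivals, so it does not matter how the objects are divided between the lanes. Both lanes are then empty for the next batch.

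Parked objects move twice, and all others move once. The batch therefore takes at most
$$HL+(2h+2)L+\frac{h^2L}{2}+hL=\frac32HL+(2h+1)L\le\Bigl(\frac32+\delta\Bigr)HL$$
moves.

Every spot lies in a cell crossed by a segment from $A$ to $B$. So all spots lie within distance $\Delta$ of $\operatorname{conv}(A\cup B)$, and by convexity so do all moves. ∎

### 4.2 Putting the Rows Together

*Proof of Theorem 7.* We may assume $\delta<1$. Put $\delta'=\delta/4$, and take $D$ and $m_0$ from Proposition 11 for $\delta'$. Let
$$m_1=\max\{m_0+2c,\ 2c/\delta'\},\qquad R=\lceil2m_1/\delta'\rceil .$$
Consider a $D$-aligned task $(A,B)$ of size $m\ge R/\delta'$.

**Groups.** List $A$ as $a_1,\dots,a_m$ and $B$ as $b_1,\dots,b_m$, by rows from bottom to top. For a shift $r\in\{0,\dots,R-1\}$, match $a_{t+r}$ with $b_t$ and delete the unmatched objects.

The pairs going from row $i$ to row $j$ form the *group* $(i,j)$. We only consider non-empty groups. A group is *level* if $i=j$. Only the size of each group matters; we will choose its objects below.

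A row with $\alpha$ objects of $A$ and $\beta$ objects of $B$ has a level group for at most $\alpha+\beta$ shifts. So, summed over all rows and shifts, the level groups of size less than $m_1$ have total size at most $2mm_1$. Choose a shift for which their total size is at most $2mm_1/R\le\delta'm$, and delete these groups.

**Ordering the groups.** The matching preserves the order of rows. Hence no horizontal street line is crossed both upwards and downwards.

Define a function $\pi$ on the rows by setting $\pi(j+1)-\pi(j)=1$ if some pair crosses upwards between rows $j$ and $j+1$, and $\pi(j+1)-\pi(j)=-1$ otherwise. Then $\pi$ increases strictly from row to row along every pair. We process the groups $(i,j)$ by decreasing $\pi(i)+\pi(j)$.

Let $(i,j)$ be a group with $i<j$, and let $(i',j')$ be another group.

- If $i<i'\le j$, then $j\le j'$. So $\pi(i')>\pi(i)$ and $\pi(j')\ge\pi(j)$, and $(i',j')$ comes earlier.
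- If $i\le j'<j$, then $i'\le i$. So $\pi(j')<\pi(j)$ and $\pi(i')\le\pi(i)$, and $(i',j')$ comes later.

Consequently, while $(i,j)$ is processed, rows $i,\dots,j$ contain only unmoved objects in row $i$ and filled targets in row $j$. The symmetric statement holds when $i>j$.

**Assigning objects to groups.** In each row, we allot the objects of $A$ to the groups in processing order, cell by cell from right to left. We allot the targets in $B$ in the same way.

On each side, a level group shares at most two cells with other groups. We delete exactly $2c$ of its objects on each side, including all those in shared cells. Every level group has size at least $m_1$, so this deletes at most $\delta'm$ objects per side in total. Each level group retains size at least $m_0$ and has its cells to itself.

**Executing the groups.** We solve a level group by Proposition 11. All other objects in its row are either unmoved objects in cells further left or filled targets in cells further right. Neither these nor the objects in other rows obstruct the solution.

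In a group $(i,j)$ with $i<j$, every object moves directly. Since the task is aligned, these moves are rising. By the ordering of the groups, the only possible obstacles are unmoved objects in row $i$ and filled targets in row $j$. Groups with $i>j$ are symmetric and use falling moves.

Each cell not used by a level group thus has a known sequence of rising and falling departures or arrivals. Ordering its objects by Lemma 10 makes all these moves legal. They stay within $\operatorname{conv}(A\cup B)$.

Including the deletions made by Proposition 11, each side loses at most $R+3\delta'm\le\delta m$ objects. Level groups use at most $\frac32+\delta'$ moves per object, and all other groups use one. Hence the task is $\delta$-good. ∎

## 5 Configurations Without Crowded Lines

*Proof of Theorem 3.* Let $\varepsilon'\le1/10$ be a sufficiently small multiple of $\varepsilon$. Put $M=1/\varepsilon'$ and $\delta=\varepsilon'^2$, and take $\eta$ from Lemma 8. Apply Lemma 6 to obtain a task of size at least $n/2$.

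We again split in $k$ rounds, now with $D=1$. In round $i$, we use a fixed function $f_i$ with kernel $\mathbb Rd_i$. The objects whose $f_i$-values lie in a unit interval are all met by $O(1)$ lines parallel to $d_i$, so there are $O(\mu n)$ of them. Every task that occurs has size at least $\eta^kn/2$. Thus, if $\mu$ is small enough, $f_i$ is $(1,\eta)$-spread for all these tasks, and Lemma 8 applies.

In a final task $(A,B)$, all vectors $b-a$ lie in a single sector $C_i$. Sort both $A$ and $B$ by decreasing $\varphi_i$, and move the $j$-th object directly to the $j$-th target. These moves are legal by Lemma 4 and Lemma 8(2).

We handle the deleted objects as in the proof of Theorem 1. The total number of moves is
$$n+O(n/M)+O(M\delta n)\le(1+\varepsilon)n. \qquad ∎$$

## 6 Discussion and Open Problems

Theorems 1 and 2 show that $t_K(n)/n\to3/2$ for every convex polygon $K$. We have not tried to optimize the error term. Is $t_K(n)=\frac32n+O(1)$, at least for squares?

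Our error term depends on $K$, so approximating a disk by polygons gives no bound for disks. The proof needs a single removal order that is valid for a whole sector of directions, and Lemma 4 obtains such an order from a vertex of $K-K$. For disks, the leading coefficient remains between $5/3$ and $2$, and it is open whether $(2-\varepsilon)n$ moves suffice for some $\varepsilon>0$.

It is also natural to ask which other convex bodies have coefficient $3/2$, and what the coefficient is for cubes in higher dimensions.
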